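\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\numberwithin{equation}{section}

\def\BZ{{\mathbf Z}}\def\BR{{\mathbf R}}\def\BC{{\mathbf C}}
\def\CA{{\mathcal A}}\def\CC{{\mathcal C}}\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}\def\CN{{\mathcal N}}\def\CO{{\mathcal O}}
\def\CT{{\mathcal T}}
\def\Gb{{\mathfrak b}}\def\Gg{{\mathfrak g}}\def\Gl{{\mathfrak l}}
\def\Gm{{\mathfrak m}}\def\Gn{{\mathfrak n}}\def\Gp{{\mathfrak p}}
\def\Gq{{\mathfrak q}}
\def\sD{{\mathsf D}}\def\sF{{\mathsf F}}\def\sN{{\mathsf N}}\def\sT{{\mathsf T}}
\def\ad{{\rm ad}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
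\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\bt}{\mathbin{\breve{\otimes}}}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}

\begin{document}
\title[Induced modules for a quantum group]
{Wall crossing and modules induced from parabolic radicals for a quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a reductive group $G$ with simply connected derived group. We show that the quantized coordinate algebra of the radical of $P$, twisted by any dominant character of $P$, has no higher derived induction to $G$. The induced module has a good filtration, with free multiplicity spaces. The type, the field and the quantum parameter are arbitrary. For a Borel subgroup we find the exact set of twists for which this holds. The untwisted Borel case contains a conjecture of Tanisaki.
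\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $G$ be a connected complex reductive group with simply connected derived group, $B$ a Borel subgroup and $H\subset B$ a maximal torus. For a field $K$ and $\zeta\in K^\times$ write $O(G)$, $O(B)$, $O(H)$ for the quantized coordinate algebras over $K$ at $q=\zeta$, and $\Ind$ for induction from $B$ to $G$. Tanisaki's approach to differential operators on the quantized flag manifold, and to Lusztig's multiplicity formula for non-restricted modules, rests on the statement
\begin{equation}\label{eq:T}
R^k\Ind(O(B)_\ad)\cong
\begin{cases}
O(G)_\ad\otimes_{O(H)^{W\circ}}O(H)&(k=0)\\
0&(k>0).
\end{cases}
\end{equation}
Here $\ad$ indicates the adjoint action and $W\circ$ the twisted action of the Weyl group. He conjectured \eqref{eq:T} for $K=\BC$ and $\zeta$ of odd order at least the Coxeter number, prime to $3$ in type $G_2$ \cite[Conjecture 1.1]{T}. He proved it when the derived group is $SL_n$ and either $\zeta$ is transcendental or $\zeta^2$ has finite order at least $n$ \cite[Theorem 1.2]{T}. For other types a weak form was obtained in \cite{T3} when the order is a prime power.

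We place \eqref{eq:T} in a family of statements indexed by a parabolic subgroup and a weight, and prove them for all $G$, $K$ and $\zeta$.

\subsection{}
Let $P_J\supset B$ be the parabolic subgroup attached to a set $J\subset I$ of simple roots. Let $L_J$ be its Levi subgroup, $Z_J$ the connected center of $L_J$, and $\rho_J$ the half sum of the positive roots of $L_J$. Set
\[
O(\Rad P_J)=O(P_J)\otimes_{O(L_J)}O(Z_J).
\]
This space carries an adjoint action of the quantum group of $P_J$ and a commuting action of $O(Z_J)$ (see \ref{ss:N}). For $\zeta=1$ it is the coordinate algebra of the solvable radical of $P_J$, and for $J=\emptyset$ it is $O(B)$. Denote by $K_\lambda$ the one-dimensional $B$-module of weight $\lambda$ and by $V(\mu)$ the Weyl module.

\begin{theorem}\label{thm:A}
Let $K$ be any field, $\zeta\in K^\times$ and $J\subset I$. Let $\lambda$ be a dominant character of $P_J$. More generally, let $\lambda$ be a weight such that for some $J'\subset J$
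\begin{equation}\label{eq:cond}
\pa{\lambda}{\alpha_j}=0\quad(j\in J'),\qquad
\lambda+\rho_J-\rho_{J'}\ \text{ is dominant}.
\end{equation}
Then $Y=O(\Rad P_J)_\ad\otimes K_\lambda$ has the following properties.
\begin{itemize}
\item[(i)] $R^k\Ind(Y)=0$ for $k>0$.
\item[(ii)] $\Ind(Y)$ has a good filtration.
\item[(iii)] For every dominant $\mu$ the $O(Z_J)$-module $\Hom_G(V(\mu),\Ind(Y))$ is free of rank
$\sum_{w\in W_J}(-1)^{\ell(w)}\dim V(\mu)_{\lambda+\rho_J-w\rho_J}$.
\item[(iv)] For any character $O(Z_J)\to K$, {\rm (i)} and {\rm (ii)} hold for $Y\otimes_{O(Z_J)}K$, and the multiplicities are the ranks in {\rm (iii)}.
\end{itemize}
\end{theorem}
If $\lambda$ is dominant for $L_J$, the rank in (iii) is the characteristic zero branching multiplicity from $G$ to $L_J$. For the Borel subgroup we have a complete answer.

\begin{theorem}\label{thm:B}
Let $K$ be any field and $\zeta\in K^\times$.
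\begin{itemize}
\item[(a)] The module $Y=O(B)_\ad\otimes K_\lambda$ has both properties {\rm (i)} and {\rm (ii)} if and only if $\pa\lambda\beta\geqq-1$ for every positive root $\beta$. In that case {\rm (iii)} and {\rm (iv)} hold as well.
\item[(b)] The formula \eqref{eq:T} holds.
\end{itemize}
\end{theorem}

\subsection{}
Let us compare with the commutative case $\zeta=1$. There, specializing at $1\in Z_J$ gives the cohomology of line bundles on $G\times^{P_J}U_J$, where $U_J$ is the unipotent radical. In good characteristic this variety is the cotangent bundle of $G/P_J$. In characteristic zero the vanishing for dominant characters is due to Broer \cite{Br2}, as is the criterion corresponding to Theorem \ref{thm:B}(a) \cite{Br1}. In good characteristic Kumar, Lauritzen and Thomsen \cite{KLT} treated $G/B$, and ample line bundles on $G/P_J$; Tange \cite{Ta} treated $GL_n$. Results at $\zeta=1$ do not give our theorems by specialization. Reduction modulo a prime, the method of \cite{T3}, connects a complex root of unity with $1$ only if its order is a prime power.

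For $J\ne\emptyset$ we do not determine the exact set of admissible $\lambda$, nor do we give a formula like \eqref{eq:T} in degree zero. In particular we make no claim about dominant weights outside \eqref{eq:cond}. For the corresponding classical question see \cite{Ha} and, in type $A$, \cite{Gr}.

\subsection{}
We outline the proof. We work in a triangulated category $\CD$ of equivariant $O(B)$-modules, generated by the objects $\CO_\nu=O(B)_\ad\otimes K_\nu$. A generic point $x$ of the real weight space orders the weights by their distance from $x$. This order defines a class $\CA_x\subset\CD$ of objects with ``no higher cohomology''. We prove three facts.
\begin{itemize}
\item[(1)] $\CA_x$ can only shrink when $x$ moves in a dominant direction.
\item[(2)] $\CA_x$ is stable under tensoring with modules having a good filtration.
\item[(3)] $O(\Rad P_J)_\ad\in\CA_x$ for suitable $x$ close to $\rho_J$. For these $x$, a $P_J$-module in $\CA_x$ has no higher $B$-cohomology.
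\end{itemize}
Together they give Theorem \ref{thm:A}. For (1) we construct reflection functors on $\CD$, which reduce the crossing of a wall to rank one. For (2) we also need the Borel case with dominant twist, which comes from a filtration of $O(B)$ by dual Demazure modules.

Several ingredients have classical models. The filtration of $O(B)$ is a quantum version of that of van der Kallen \cite{vdK}, and Proposition \ref{prop:Dem}(ii) is a quantum version of a theorem of Mathieu \cite{Ma}; see \cite{Jo2} for the simply laced case. Steinberg's weights were combined with such filtrations in \cite{SvdK}. The reflection functors imitate the braid group action of \cite{BR}. The classes $\CA_x$ imitate the exotic structure of \cite{Be}; (1) is modelled on \cite{BM}, and (2) on \cite{MR}. The choice of the point $\rho_J$ was suggested by the parabolic exotic sheaves of \cite{ACR}. No result about exotic sheaves is used below.

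\subsection{}
Sections 2 and 3 fix notation and introduce equivariant modules. Section 4 treats the Borel case with dominant twist and proves Theorem \ref{thm:B}(b). The reflection functors are constructed in Section 5, and (1), (2) are proved in Section 6. The remaining assertions are proved in Section 7.

\section{Quantum groups and induction functors}
\subsection{}
We use the conventions of \cite{T}, with the numbering of its arXiv version, and omit the subscripts $K,\zeta$. Thus $U(\Gg)$ is Lusztig's form, $U(\Gb)$ is generated by the Cartan part and the $f_i^{(n)}$, and $\Lambda$, $\Lambda^+$, $\Delta^+$ are the sets of weights, dominant weights and positive roots. We write $\mu\geqq\nu$ if $\mu-\nu\in Q^+$, and $\rho=\rho_I$. Let $\CC_J$ be the category of integrable $U(\Gp_J)$-modules, called $P_J$-modules, and put $\CC=\CC_\emptyset$. The left and right duals of a finite-dimensional module are isomorphic, since $S^2$ is inner.

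Extend the form on the roots to a $W$-invariant scalar product on $\Lambda_\BR$, rational on $\Lambda$. Cohomology commutes with extension of $K$. So we may assume that $K$ contains a root of $\zeta$ which gives a meaning to $\zeta^{(\lambda,\mu)}$ for all $\lambda,\mu\in\Lambda$.

Set $R=O(H)=\bigoplus_\lambda K\chi_\lambda$. Let $A$, $A_J$, $A^J$ be the graded duals of $\tilde U(\Gn)$, $\tilde U(\Gn_J)$, $\tilde U(\Gm_J)$. They are subalgebras of $O(B)$ whose weights for the adjoint action lie in $Q^+$. By \cite[Lemmas 3.3, 4.1, 4.3]{T} multiplication gives
\begin{equation}\label{eq:dec}
\begin{gathered}
O(B)=A\otimes R=A^J\otimes O(B_J),\qquad A=A^J\otimes A_J,\\
O(P_J)=A^J\otimes O(L_J),
\end{gathered}
\end{equation}
where $B_J=B\cap L_J$.

\subsection{}\label{ss:cobar}
Put $H^k(B,X)=\Ext^k_\CC(K,X)$. It is computed by the reduced cobar complex, whose $k$-th term is the weight zero part of $X\otimes\bar A^{\otimes k}$. Here $\bar A$ is the augmentation ideal of $A$. Hence it commutes with filtered unions. Moreover $\Ext_\CC^*(K_\mu,K_\nu)$ is finite-dimensional, vanishes unless $\mu\geqq\nu$, and equals $K$ if $\mu=\nu$.

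\subsection{}\label{ss:ind}
We use freely the tensor identity and Kempf's vanishing theorem, which holds for all $K$ and $\zeta$ \cite{APW,Wo,RH}. Let $\sD_i$ be derived induction from $B$ to $P_{\{i\}}$. For $n=\pa\nu{\alpha_i}$ the complex $\sD_iK_\nu$ is as follows, all weights having multiplicity one.
\begin{itemize}
\item For $n\geqq0$ it is a module with weights $\nu,\nu-\alpha_i,\dots,s_i\nu$.
\item For $n=-1$ it is zero.
\item For $n\leqq-2$ it lies in degree $1$ and has weights $\nu+\alpha_i,\dots,s_i\nu-\alpha_i$.
\end{itemize}
For $X\in\CC_{\{i\}}$ and $M\in\CC$ we have
\begin{equation}\label{eq:DB}
H^*(B,X\otimes M)\cong H^*(B,X\otimes\sD_iM).
\end{equation}

A \emph{good filtration} is an exhaustive ascending filtration whose sections are sums of dual Weyl modules $V^*(\mu)=\Ind(K_\mu)$. A $G$-module $M$ has one if and only if $\Ext^1(V(\mu),M)=0$ for all $\mu$, and then all higher $\Ext$ groups vanish. We call a module \emph{good} if it is finite-dimensional and has a good filtration. Tensor products of good modules are good. The bimodule $O(G)$ is the sum of the subbimodules $O(G)_{\leqq\lambda}$ of matrix coefficients of modules whose dominant weights are $\leqq\lambda$. Each $O(G)_{\leqq\lambda}$ has a filtration with sections $V^*(\mu)\otimes\Hom_K(V(\mu),K)$, one for each dominant $\mu\leqq\lambda$. For these standard facts see \cite[II.4]{Ja} and \cite[Chapters 27, 29]{Lu}.

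Since $R^k\Ind(Y)=H^k(B,Y\otimes O(G))$, properties (i) and (ii) of Theorem \ref{thm:A} for $Y\in\CC$ are together equivalent to
\begin{equation}\label{eq:key}
H^k(B,Y\otimes V)=0\qquad(k>0,\ V\text{ good}).
\end{equation}

Let $p_J$ be the orthogonal projection of $\Lambda_\BR$ onto $\BR\Delta_J$.
\begin{lemma}\label{lem:cyl}
If $X\in\CC_J$ and $|p_J(\nu)-\rho_J|<|\rho_J|$, then $\Ext^*_\CC(K_\nu,X)=0$.
\end{lemma}
\begin{proof}
We must show $H^*(B,X\otimes K_\gamma)=0$ when $|p_J(\gamma)+\rho_J|<|\rho_J|$. This inequality forces $\pa\gamma{\alpha_j}<0$ for some $j\in J$. By \eqref{eq:DB} we may replace $K_\gamma$ by $\sD_jK_\gamma$. A weight $\gamma'$ of the latter satisfies $\gamma'>\gamma$, and $\gamma'+\rho_J$ lies on the segment from $\gamma+\rho_J$ to $s_j(\gamma+\rho_J)$. So $\gamma'$ satisfies the same inequality. Only finitely many elements of $\gamma+\BZ\Delta_J$ do so, and we conclude by descending induction.
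\end{proof}

\section{Equivariant modules}
\subsection{}\label{ss:E}
As in \cite[Section 6]{T}, let $\CE_J$ be the category of $X\in\CC_J$ with a left $O(P_J)$-action such that
\begin{equation}\label{eq:YD}
u(\varphi m)=\sum(u_{(0)}\varphi(S^{-1}u_{(2)}))(u_{(1)}m).
\end{equation}
Put $\CE=\CE_\emptyset$. For a bimodule $N$ and a module $M$, let $N\bt M$ be $N\otimes M$ with the action $u(n\otimes m)=\sum u_{(0)}n(S^{-1}u_{(2)})\otimes u_{(1)}m$. The forgetful functor $\CE_J\to\CC_J$ has the exact left adjoint $\sF_J(M)=O(P_J)\bt M$, and so preserves injectives. With $\sF=\sF_\emptyset$ we get
\begin{equation}\label{eq:adj}
\Ext^*_\CE(\sF M,X)=\Ext_\CC^*(M,X).
\end{equation}

Condition \eqref{eq:YD} is the Yetter--Drinfeld condition, so $\CE_J$ is the Drinfeld center of $\CC_J$. Its tensor product is given by $\varphi(m\otimes m')=\sum\varphi_{(1)}m\otimes\varphi_{(0)}m'$. We need two kinds of finite-dimensional objects.
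\begin{itemize}
\item The module $K_\lambda$ belongs to $\CE$ if $\varphi\in O(B)$ acts by its value on the operator $\zeta^{-(\lambda,\bullet)}$. We have $K_\lambda\otimes K_\mu=K_{\lambda+\mu}$.
\item Let $V$ be a finite-dimensional $G$-module. One of the two half-braidings of $V$ given by the universal $R$-matrix involves only the action of $U(\Gb)$ on the other factor. It makes $V$ an object of every $\CE_J$, with $O(P_J)$ acting through one and the same action of $O(B)$.
\end{itemize}
In particular $K_\lambda$ and $V$ commute, up to natural isomorphism, with all objects of $\CC$. If $Y\in\CE$ is finite-dimensional, then it has duals, and adjunction gives $Y\otimes\sF M\cong\sF(Y\otimes M)$ and $\sF M\otimes Y\cong\sF(M\otimes Y)$. We set
\[
\CO_\nu=\sF(K_\nu)\cong O(B)_\ad\otimes K_\nu.
\]

\subsection{}
For $X\in\CE$ define $z_\lambda(m)=\zeta^{-(\lambda,\mu)}\chi_\lambda m$ for $m\in X_\mu$. We have $\chi_\lambda\psi=\zeta^{(\lambda,\gamma)}\psi\chi_\lambda$ for $\psi\in A$ of weight $\gamma$. This and \eqref{eq:YD} show that $z_\lambda$ is an endomorphism of the identity functor of $\CE$. Thus $\chi_\lambda\mapsto z_\lambda$ makes $\CE$ an $R$-linear category. On $\CO_0$ the action is right multiplication. We write $\Hom^k(X,Y)=\Hom(X,Y[k])$ in any triangulated category.

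\begin{lemma}\label{lem:hom}
In $D^b(\CE)$ the $R$-module $\Hom^*(\CO_\mu,\CO_\nu)$ is finitely generated and vanishes unless $\mu\geqq\nu$. It equals $R$, in degree zero, if $\mu=\nu$. It is a torsion module if $\mu\neq\nu$.
\end{lemma}
\begin{proof}
By \eqref{eq:dec} the weights of $\CO_\nu$ lie in $\nu+Q^+$. Its weight spaces are finite free $R$-modules, and the one of weight $\nu$ has rank one. All but the last claim follow from \eqref{eq:adj} and \ref{ss:cobar}.

Write the coaction on $X\in\CE$ as $m\mapsto\sum m_{(0)}\otimes m_{(1)}$ and put $d(m)=\sum S^{-1}(m_{(1)})m_{(0)}$. By \eqref{eq:YD} we have $d(\varphi m)=S^{-2}(\varphi)d(m)$ and $u\,d(m)=d(S^{-2}(u)m)$. Hence $m\mapsto d(k_{2\rho}m)$ is an endomorphism of the identity functor. On $\CO_\nu$ it equals $c_\nu z_{-\nu}$ with $c_\nu\in K^\times$, as one sees on the generator. So $c_\mu z_{-\mu}-c_\nu z_{-\nu}$ kills $\Hom^*(\CO_\mu,\CO_\nu)$.
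\end{proof}

For $\Sigma\subset\Lambda$ let $\CD_\Sigma\subset D^b(\CE)$ be the full triangulated subcategory generated by the $\CO_\nu$, $\nu\in\Sigma$. Put $\CD=\CD_\Lambda$. We write $X\equiv Y$ mod $\CD_\Sigma$ if $X$ and $Y$ are linked by a zigzag of morphisms with cones in $\CD_\Sigma$.

\subsection{}\label{ss:N}
We have $O(Z_J)=K[\Lambda/(\Lambda\cap\BR\Delta_J)]$. Let $\vartheta:O(L_J)\to R\to O(Z_J)$ be the restriction map. Every $L_J$-module is a direct sum of modules whose weights lie in a single class $\bar\mu$ modulo $\BR\Delta_J$. On the matrix coefficients of such a module, $\vartheta$ is the counit times $\chi_{\bar\mu}$. Hence $\vartheta(\ad(u)\varphi)=\varepsilon(u)\vartheta(\varphi)$. It follows from \eqref{eq:YD} that
\[
\CN_J=O(\Rad P_J)_\ad=O(P_J)/O(P_J)\Ker\vartheta
\]
is an object of $\CE_J$, with a commuting right action of $O(Z_J)$. By \eqref{eq:dec}, restriction to $B$ gives
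\begin{equation}\label{eq:N}
\CN_J\cong O(B)\otimes_{O(B_J)}O(Z_J)\cong A\otimes_{A_J}O(Z_J)\cong A^J\otimes O(Z_J),
\end{equation}
where $A_J$ acts on $O(Z_J)$ by the augmentation. So $\CN_J$ is also a quotient of $\CO_0$ in $\CE$.

\section{Demazure modules}
\subsection{}
For $\lambda\in\Lambda^+$ and $w\in W$ let $V_w(\lambda)\subset V(\lambda)$ be the $U(\Gb^+)$-submodule generated by the weight space $w\lambda$. Let $E(w\lambda)\in\CC$ be its contravariant dual. The weight $\nu$ occurs once in $E(\nu)$, and the other weights $\mu$ satisfy $\mu>\nu$ and $|\mu|\leqq|\nu|$. We have $E(\lambda)=K_\lambda$ and $E(w_0\lambda)=V^*(\lambda)$. Call a module \emph{excellent} if it has a finite filtration with sections of the form $E(\nu)$.

We recall three facts, valid over $\BZ[q,q^{-1}]$.
\begin{itemize}
\item[(a)] $V_w(\lambda)$ is spanned by a subset $B_w(\lambda)$ of the canonical basis. An $i$-string meets $B_w(\lambda)$ in the empty set, in its highest element, or in the whole string. If $s_iw>w$, then $B_{s_iw}(\lambda)$ is the union of the $i$-strings meeting $B_w(\lambda)$ \cite[Section 3]{Ka}.
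\item[(b)] A based module has a filtration by submodules spanned by parts of its basis, whose sections are Weyl modules with their canonical bases. The sections correspond to the components of the crystal. A tensor product of Weyl modules is a based module \cite[27.1.7, 27.1.8, 27.3]{Lu}.
\item[(c)] In the tensor product convention of \cite{Lu}, the set $B_w(\mu)\otimes b_\lambda$, where $b_\lambda$ is the highest element, meets each component of the crystal of $V(\mu)\otimes V(\lambda)$ in a Demazure crystal or not at all \cite{LLM}, \cite[Theorem 2.11]{Jo1}.
\end{itemize}
By (a) the character of $E(\nu)$ does not depend on $K$ and $\zeta$.

\begin{proposition}\label{prop:Dem}
\begin{itemize}
\item[(i)] $\sD_iE(\nu)$ is $E(s_i\nu)$ if $\pa\nu{\alpha_i}>0$, and $E(\nu)$ otherwise.
\item[(ii)] $E(\nu)\otimes V\otimes K_\lambda$ is excellent for $V$ good and $\lambda\in\Lambda^+$.
\end{itemize}
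\end{proposition}
\begin{proof}
(i) This argument is that of \cite{Wo,RH}. If $\pa\nu{\alpha_i}\leqq0$, then $E(\nu)$ is a $P_{\{i\}}$-module. Otherwise apply (a), and (b) for $L_{\{i\}}$, to the restriction map $E(s_i\nu)\to E(\nu)$. It acquires a filtration each of whose sections is either the identity of a dual Weyl module of $L_{\{i\}}$, or the evaluation map from such a module onto its highest weight line. Induction to $P_{\{i\}}$ can be computed in $L_{\{i\}}$ \cite[Lemma 5.6]{T}. Hence $E(s_i\nu)\to\sD_iE(\nu)$ is an isomorphism.

(ii) Let $v_\lambda$ be the highest weight vector. The quasi-$R$-matrix fixes $b\otimes v_\lambda$. So this vector belongs to the canonical basis of $V(\mu)\otimes V(\lambda)$ whenever $b$ belongs to that of $V(\mu)$. Therefore $V_w(\mu)\otimes v_\lambda$ is spanned by a part of the canonical basis. By (b), (c) and (a) it has a filtration by Demazure modules over $\BZ[q,q^{-1}]$. Specializing and dualizing, we see that tensoring with $K_\lambda$ preserves excellent modules.

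In particular $K_\mu\otimes V$ is excellent for $\mu\in\Lambda^+$. By (i) and the tensor identity, $E(w\mu)\otimes V$ is obtained from it by applying functors $\sD_i$, and these preserve excellent modules.
\end{proof}

\subsection{}
Enumerate $\Lambda=\{\nu_1,\nu_2,\dots\}$ by increasing norm. Among weights of equal norm, let $\mu$ precede $\nu$ whenever $\mu>\nu$. The weights of $E(\nu_n)$ lie in $\{\nu_1,\dots,\nu_n\}$.

\begin{lemma}\label{lem:exc}
$\Ext^*_\CC(K_{\nu_m},E(\nu_n))$ is zero for $m<n$, and is $K$ in degree zero for $m=n$.
\end{lemma}
\begin{proof}
The case $m=n$ follows from \ref{ss:cobar}. Let $w(\nu)$ be the shortest element such that $w(\nu)^{-1}\nu$ is dominant. We claim that if $|\mu|\leqq|\nu|$ and $\Ext^*(K_\mu,E(\nu))\ne0$, then $\mu\in W\nu$ and $w(\mu)\geqq w(\nu)$ in the Bruhat order. This implies $\mu\leqq\nu$ and proves the lemma.

For dominant $\nu$ we have $\mu\geqq\nu$ by \ref{ss:cobar}, and hence $\mu=\nu$. Otherwise write $E(\nu)=\sD_iE(\nu')$ with $\nu'=s_i\nu>\nu$. Two applications of \eqref{eq:DB} give
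\[
\Ext^*(K_\mu,E(\nu))\cong H^*(B,E(\nu')\otimes\sD_iK_{-\mu}).
\]
So $\Ext^*(K_\kappa,E(\nu'))\neq0$ for some weight $-\kappa$ of $\sD_iK_{-\mu}$. By induction $\kappa\in W\nu$ and $w(\kappa)\geqq w(\nu')$. Since $|\kappa|\geqq|\mu|$, the list in \ref{ss:ind} shows that $\pa\mu{\alpha_i}\leqq0$ and $\kappa\in\{\mu,s_i\mu\}$. The lifting property of the Bruhat order gives $w(\mu)\geqq w(\nu)$.
\end{proof}

Let $O_n$ be the largest left submodule of $O(B)$ with weights in $\{\nu_1,\dots,\nu_n\}$. It is a subbimodule.

\begin{proposition}\label{prop:filt}
There are finite-dimensional modules $\Gamma_n\in\CC$ such that $\Ext^*(\Gamma_n,E(\nu_m))$ is $K$ in degree zero for $m=n$ and zero for $m\neq n$, and such that
$O_n/O_{n-1}\cong E(\nu_n)\otimes\Hom_K(\Gamma_n,K)$ as bimodules.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:exc}, $\Ext^*(E(\nu_m),E(\nu_n))$ is zero for $m<n$ and is $K$ for $m=n$. Mutation of this exceptional sequence gives bounded complexes $\Gamma_n$ of finite-dimensional modules with the stated $\Ext$ groups.

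Let $X$ be excellent and define $X_n\subset X$ as we defined $O_n$. The same vanishing allows us to reorder an excellent filtration by increasing index. By Lemma \ref{lem:exc} its steps are then the $X_n$. Hence
\begin{equation}\label{eq:sec}
X_n/X_{n-1}\cong E(\nu_n)\otimes\Hom(\Gamma_n,X),
\end{equation}
naturally in $X$.

As a left module $O(B)$ is the direct sum of the injective hulls of the $K_\mu$. The hull of $K_\mu$ contains $V^*(\lambda)\otimes K_{\mu-w_0\lambda}$. For $\lambda$ far enough from the walls this submodule is excellent, and contains any prescribed finite set of weight spaces. So $O(B)$ is a filtered union of excellent modules. Therefore $R\Hom(\Gamma_n,O(B))=\Hom_K(\Gamma_n,K)$ lies in degree zero, that is, $\Gamma_n$ is a module. Now \eqref{eq:sec} holds for $X=O(B)$, and by naturality it respects the right action.
\end{proof}

\begin{corollary}\label{cor:Borel}
For $V$ good, $\lambda\in\Lambda^+$ and $k>0$ we have
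\[
H^k(B,O(B)_\ad\otimes V\otimes K_\lambda)=0.
\]
The $n$-th section of the filtration induced by $(O_n)$ on $H^0$ has dimension equal to the multiplicity of $E(\nu_n)$ in $E(\nu_n)\otimes V\otimes K_\lambda$.
\end{corollary}
\begin{proof}
The cohomology of $(O_n/O_{n-1})_\ad\otimes V\otimes K_\lambda$ is $\Ext^*(\Gamma_n,E(\nu_n)\otimes V\otimes K_\lambda)$. Apply Propositions \ref{prop:Dem}(ii) and \ref{prop:filt}.
\end{proof}

\subsection{}
We now prove Theorem \ref{thm:B}(b). The case $k>0$ follows from Corollary \ref{cor:Borel}. Recall that restriction identifies the $\ad$-invariants of $O(G)$ with $R^{W\circ}$ \cite[5.5]{T}. The map
\[
\Upsilon:O(G)_\ad\otimes_{R^{W\circ}}R\to\Ind(O(B)_\ad)
\]
is adjoint to $\varphi\otimes\chi\mapsto(\varphi|_B)\chi$.

\begin{proposition}
$\Upsilon$ is an isomorphism.
\end{proposition}
\begin{proof}
Choose $\omega_i\in\Lambda$ with $\pa{\omega_i}{\alpha_j}=\delta_{ij}$. Set $\varsigma_w=\sum_{w\alpha_i>0}\omega_i$ and $e_w=w\varsigma_w$; these are Steinberg's weights \cite{St}. The map $(w,\lambda)\mapsto w\lambda+e_w$ is a bijection $W\times\Lambda^+\to\Lambda$. Indeed, $w$ is recovered from $\nu$ as the longest element with $w^{-1}\nu$ dominant. For $V$ good put
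\[
M=(O(G)_\ad\otimes V)^G,\qquad N=(O(B)_\ad\otimes V)^B,\qquad N_n=N\cap(O_n\otimes V),
\]
and consider
\begin{equation}\label{eq:MN}
M^{\oplus W}\to N,\qquad(f_w)\mapsto\sum_w(f_w|_B)\chi_{e_w}.
\end{equation}
By \ref{ss:ind}, $M$ has a basis $\{f_{\lambda,a}\}$ with $\lambda\in\Lambda^+$ and $1\leqq a\leqq m_\lambda$. Here the $f_{\lambda,a}\in O(G)_{\leqq\lambda}\otimes V$ lift a basis of the invariants in the top section. Fix $w,\lambda$ and let $\nu_n=w\lambda+e_w$.

First, $(f_{\lambda,a}|_B)\chi_{e_w}\in N_n$. To see this, let $\mu$ be a weight of the left module $O(G)_{\leqq\lambda}$. Then $|\mu|\leqq|\lambda|$ and $\lambda-w^{-1}\mu\in Q^+$, so $|\mu+e_w|\leqq|\nu_n|$. In case of equality, $\lambda-w^{-1}\mu$ is orthogonal to $\varsigma_w$. It is then a sum of simple roots $\alpha_i$ with $w\alpha_i<0$, whence $\mu+e_w\geqq\nu_n$.

Secondly, these $m_\lambda$ elements are linearly independent modulo $N_{n-1}$. Restrict to $H$ and take the coefficient of $\chi_{\nu_n}$. This kills $N_{n-1}$, and on our elements it gives the coefficient of $\chi_{w\lambda}$ in $f_{\lambda,a}|_H$. An invariant in the top section is a homomorphism to $V$ from a tensor product of $V(\lambda)$ and $V(-w_0\lambda)$. The coefficient in question is its value on the product of the extremal vectors of weights $w\lambda$ and $-w\lambda$. It suffices to see that this product generates the tensor product. The product of a highest and a lowest weight vector generates a tensor product of Weyl modules. Applied to $U(\Gl_{\{i\}})$, this shows that the submodule generated is the same for $w$ and $s_iw$. Applied to $U(\Gg)$, it settles the case $w=1$.

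Thus \eqref{eq:MN} is injective, and it is bijective if and only if $m_\lambda=\dim N_n/N_{n-1}$ for all $(w,\lambda)$. For $V=K$ both numbers are $1$, so the $\chi_{e_w}$ form a basis of $R$ over $R^{W\circ}$. Hence the source of $\Upsilon$ is $O(G)_\ad^{\oplus W}$, and \eqref{eq:MN} is the map $(\Upsilon\otimes V)^G$.

By Corollary \ref{cor:Borel}, for $V=V^*(\mu)$ both numbers are determined by characters and do not depend on $K$ and $\zeta$. For $K=\BC$ and $\zeta=1$ the proposition is classical: the Grothendieck map $G\times^BB\to G\times_{H/W}H$ is proper and birational, and its target is normal. So the numbers always agree, and $\Upsilon$ is bijective on $\Hom(V(\mu),\bullet)$ for all $\mu$. The source of $\Upsilon$ has a good filtration. It follows that neither the kernel nor the cokernel receives a nonzero map from a Weyl module, so both vanish.
\end{proof}

\section{Reflection functors}
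\subsection{}
Fix $i\in I$ and write $\alpha=\alpha_i$, $s=s_i$, $P=P_{\{i\}}$, $\sD=\sD_i$, $\sF_P=\sF_{\{i\}}$. For $\nu\in\Lambda$ let $\Sigma(\nu)$ consist of the elements of $\nu+\BZ\alpha$ strictly between $\nu$ and $s\nu$, together with $\nu$ itself if $\pa\nu\alpha<0$.

\begin{theorem}\label{thm:T}
There is a triangulated autoequivalence $\sT$ of $\CD$ such that
\begin{itemize}
\item[(i)] $\sT(X\otimes V)\cong(\sT X)\otimes V$ for every finite-dimensional $G$-module $V$;
\item[(ii)] $\sT\sF M\cong\sF M$ for every finite-dimensional $P$-module $M$;
\item[(iii)] $\sT\CO_\nu\equiv\CO_{s\nu}$ {\rm mod} $\CD_{\Sigma(\nu)}$.
\end{itemize}
\end{theorem}
The proof occupies this section.

\subsection{}
Choose $\omega\in\Lambda$ with $\pa\omega\alpha=1$. Let $\xi_{ab}$ $(a,b=1,2)$ be the matrix coefficients of the two-dimensional $P$-module $\sD K_\omega$, in a basis of weights $\omega,s\omega$. Put $c=\xi_{12}$. The Levi subgroup of $P$ is the product of a torus with $SL_2$ or $GL_2$. In its quantized coordinate algebra, $c$ is a normal non-zero-divisor generating the ideal of the Borel subgroup. By \eqref{eq:dec}, $\Ker(O(P)\to O(B))=O(P)c$ is free of rank one as a left module. Applying the antipode shows that this kernel also equals $cO(P)$, and is free of rank one as a right module. For $u\in U(\Gb)$ we have $uc=\chi_{s\omega}(u)c$ and $cu=\chi_\omega(u)c$. Hence $Kc\bt M\cong M\otimes K_{-\alpha}$, naturally in $M\in\CC$.

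For $Y\in\CE_{\{i\}}$ let $\tilde Y$ be the functorial two-term resolution $\Ker(\sF_PY\to Y)\to\sF_PY$. Since $c$ acts injectively on its terms, the complex $\tilde Y/c\tilde Y$ in $\CE$ represents $O(B)\otimes^L_{O(P)}Y$.

Let $X$ be a bounded below complex in $\CE$ whose terms are acyclic for induction to $P$, for example a complex of injectives. Termwise induction gives a complex $Y$ in $\CE_{\{i\}}$ representing $\sD X$ \cite[6.2]{T}. The evaluation map $\tilde Y\to Y\to X$ is $O(P)$-linear, so it kills $c\tilde Y$. Define
\[
\sT X=\Cone(\tilde Y/c\tilde Y\to X)[-1],\qquad
\sN X=\Cone(\tilde Y\to X)[-1].
\]
Then $\sT$ is a triangulated endofunctor of $D^+(\CE)$. In $D^+(\CC)$ we have the triangles
\begin{equation}\label{eq:tri}
\sN X\to\sD X\to X\xrightarrow{+1},\qquad
\sD X\otimes K_{-\alpha}\to\sN X\to\sT X\xrightarrow{+1}.
\end{equation}
They are natural in $X$, as they come from functorial constructions on complexes. The first triangle also defines $\sN M$ for $M\in\CC$.

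The comultiplication of $c$ is $\xi_{11}\otimes c+c\otimes\xi_{22}$. On a $G$-module $V$, the element $c$ acts by zero and $\xi_{11}$ acts invertibly. So $c(y\otimes v)=cy\otimes\xi_{11}v$ on $\tilde Y\otimes V$. Thus $c$ is injective there, with cokernel $(\tilde Y/c\tilde Y)\otimes V$. The tensor identity $Y\otimes V\cong\sD(X\otimes V)$ is adjoint to a morphism of equivariant $O(P)$-modules, hence is $O(P)$-linear. This proves (i).

\subsection{}
For a finite-dimensional $M\in\CC$ there is a triangle
\begin{equation}\label{eq:TF}
\sF\sD(M\otimes K_{-\alpha})\to\sF\sN M\to\sT\sF M\xrightarrow{+1}.
\end{equation}
Indeed, replace $M$ by an injective resolution and induce the exact sequence
\[
0\to O(P)\bt(Kc\bt M)\to O(P)\bt M\to\sF M\to0.
\]
Induction commutes with $O(P)\bt(\bullet)$ by \cite[Lemma 6.1]{T}. So $\sD\sF M$ is the cone of $\sF_P\sD(M\otimes K_{-\alpha})\to\sF_P\sD M$. Apply $O(B)\otimes^L_{O(P)}(\bullet)$, which turns $\sF_P$ into $\sF$. The resulting map $\sF\sD M\to\sF M$ is $\sF$ of the evaluation map. The octahedral axiom now gives \eqref{eq:TF}.

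By \eqref{eq:TF}, $\sT$ preserves $\CD$. If $M$ is a $P$-module, then $\sN M=0$ and $\sD(M\otimes K_{-\alpha})=M[-1]$, which gives (ii). For such $M$ we also have $\sD(M\otimes K_{\omega-\alpha})=0$ and $\sN(M\otimes K_\omega)=M\otimes K_{s\omega}$. Hence
\begin{equation}\label{eq:Tom}
\sT\sF(M\otimes K_\omega)\cong\sF(M\otimes K_{s\omega}).
\end{equation}

Now take $M=K_\nu$ and $n=\pa\nu\alpha$. The case $n=0$ of (iii) is contained in (ii). If $n>0$, then $\sN K_\nu$ is a module with weights $\nu-\alpha,\dots,s\nu$, while the weights of $\sD K_{\nu-\alpha}$ lie in $\Sigma(\nu)$. If $n<0$, then the weights of the cohomology of $\sN K_\nu$ lie in $\Sigma(\nu)$, while $\sD K_{\nu-\alpha}[1]$ is a module with weights $\nu,\dots,s\nu$. In both cases \eqref{eq:TF} gives (iii).

\subsection{}\label{ss:equiv}
It remains to show that $\sT$ is an equivalence. We claim that there are natural isomorphisms
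\begin{equation}\label{eq:ab}
\sD(\sT X)\cong\sD X,\qquad
\sD(\sT X\otimes K_{-s\omega})\cong\sD(X\otimes K_{-\omega}).
\end{equation}
We have $\sD\sN X=0$ and $\sD K_{-\alpha}=K[-1]$, so the first follows from the second triangle in \eqref{eq:tri}. For the other we have
\[
\sD(\sT X\otimes K_{-s\omega})\cong\sD(\sN X\otimes K_{-s\omega})
\cong\sD(\sN X\otimes K_{-\omega})[1]\cong\sD(X\otimes K_{-\omega}).
\]
The two outer steps use \eqref{eq:tri} and $\sD K_{-\omega}=0$; note that $-s\omega-\alpha=-\omega$. The middle step uses $\sD\sN X=0$ and the exact sequence $0\to K_{-\omega}\to\sD K_{-s\omega}\to K_{-s\omega}\to0$.

Let $Z$ be $\sF M$ or $\sF(M\otimes K_\omega)$, with $M$ a finite-dimensional $P$-module. By \eqref{eq:adj}, (ii), \eqref{eq:Tom} and \eqref{eq:ab} there is a bijection
\[
\phi_X:\Hom(Z,X)\to\Hom(\sT Z,\sT X),
\]
natural in $X\in\CD$. By Yoneda's lemma $\phi_X(f)=\sT(f)\circ a$, where $a=\phi_Z({\rm id})$. Since $\phi_Z$ is surjective, $a$ has a left inverse in $\End(\sT Z)$. This ring is finite over $R$, hence Noetherian, so $a$ is invertible. Thus $\sT$ is bijective on $\Hom(Z,X)$ for all $X\in\CD$.

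The objects $Z$ generate $\CD$. To see this, take $M=\sD K_\mu$ with $\pa\mu\alpha\geqq0$, and obtain the $\CO_\nu$ by induction in the order $\pa\nu\alpha=0,1,-1,2,-2,\dots$. So $\sT$ is fully faithful. Finally, (iii) and induction in the order $\pa\nu\alpha=0,-1,1,-2,2,\dots$ show that every $\CO_\nu$ lies in the image of $\sT$. Theorem \ref{thm:T} is proved.

\section{Wall crossing}
\subsection{}
We begin with two formal lemmas.

\begin{lemma}\label{lem:app}
Let $\CT$ be an $R$-linear triangulated category, and let $C,X\in\CT$. Assume that $\Hom^*(C,C)=R$ in degree zero and that $\Hom^*(C,X)$ is finitely generated. Then there is a triangle $X'\to X\to X''$ in which $\Hom^*(C,X'')=0$ and $X'$ is an iterated extension of objects $C[j]$. If $\Hom^k(C,X)=0$ for $k>0$, we may take all $j\geqq0$.
\end{lemma}
\begin{proof}
Let $d$ be the top degree of $\Hom^*(C,X)$. Choose a map $C[-d]^{\oplus r}\to X$ which is surjective on $\Hom^d(C,\bullet)$, replace $X$ by its cone, and repeat. After finitely many steps only one degree is left. From then on we follow a finite free resolution over the Laurent polynomial ring $R$.
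\end{proof}
In this situation $\Hom^*(Y,X'')$ is the space of morphisms from $Y$ to $X$ in the Verdier quotient by $C$.

Write $\Hom_\Sigma$ for morphisms in $\CD/\CD_\Sigma$. For a height one prime $\Gq$ of $R$ and a finitely generated graded torsion module $M$, put $e_\Gq(M)=\sum_k(-1)^k\,{\rm length}(M^k_\Gq)$.

\begin{lemma}\label{lem:quot}
Let $\Sigma\subset\Lambda$ be finite. All $\Hom^*_\Sigma(X,Y)$ are finitely generated over $R$. For $\mu,\nu\notin\Sigma$ the statements of Lemma \ref{lem:hom} hold for $\Hom^*_\Sigma(\CO_\mu,\CO_\nu)$. This module equals $\Hom^*(\CO_\mu,\CO_\nu)$ if no $\kappa\in\Sigma$ satisfies $\mu>\kappa>\nu$. For $\mu\ne\nu$ its invariants $e_\Gq$ do not depend on $\Sigma$.
\end{lemma}
\begin{proof}
Add one weight $\kappa$ to $\Sigma$ at a time, and apply Lemma \ref{lem:app} in $\CD/\CD_\Sigma$ with $C=\CO_\kappa$. Finite generation is clear. For $X=\CO_\nu$, the change in $\Hom^*_\Sigma(\CO_\mu,X)$ is measured by $\Hom^*_\Sigma(\CO_\mu,X')$. This vanishes unless $\mu>\kappa>\nu$, and it is torsion. Since $\Hom^*_\Sigma(C,X)$ is torsion, $X'$ involves equally many even and odd shifts of $C$. Hence $e_\Gq(\Hom_\Sigma^*(\CO_\mu,X'))=0$.
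\end{proof}

\subsection{}
For $x\in\Lambda_\BR$ and $\nu\in\Lambda$ put
\[
\Sigma(x,\nu)=\{\mu\in\Lambda\mid|\mu-x|<|\nu-x|\},\qquad
h^k_{x,\nu}(X)=\Hom^k_{\Sigma(x,\nu)}(\CO_\nu,X).
\]
A \emph{bisector} is the hyperplane of points equidistant from two distinct weights. The bisector of $\nu$ and $\nu'$ is a \emph{root hyperplane} $\pa\bullet\beta=m$ $(m\in\BZ)$ exactly when $\nu'-\nu\in\BZ\beta$. Every root hyperplane is a bisector. Call $x$ \emph{generic} if it lies on no bisector, and then define
\[
\CA_x=\{X\in\CD\mid h^k_{x,\nu}(X)=0\text{ for all }k>0,\ \nu\in\Lambda\}.
\]
This class is closed under extensions and under $[1]$. We shall often use the fact that $\Hom^*_\Sigma(Y,X)=\Hom^*(Y,X)$ when $\Hom^*(Y,\CD_\Sigma)=0$ or $\Hom^*(\CD_\Sigma,X)=0$.

Let $g\in W\ltimes\Lambda$. We say that an autoequivalence $\Phi$ of $\CD$ \emph{realizes $g$ at $x$} if $\Phi(X\otimes V)\cong\Phi(X)\otimes V$ for all finite-dimensional $G$-modules $V$, and for all $\nu$
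\[
\Phi(\CD_{\Sigma(x,\nu)})=\CD_{\Sigma(gx,g\nu)},\qquad
\Phi(\CO_\nu)\equiv\CO_{g\nu}\ \text{ mod }\CD_{\Sigma(gx,g\nu)}.
\]
In this case $h^k_{x,\nu}(X)\cong h^k_{gx,g\nu}(\Phi X)$.

\begin{lemma}\label{lem:tr}
A translation can be realized at any $x$. The reflection $s_i$ can be realized at $x$ if $\pa x{\alpha_i}\notin\BZ$. Hence every $g$ can be realized at a point lying on no root hyperplane.
\end{lemma}
\begin{proof}
The functor $K_\lambda\otimes(\bullet)$ realizes translation by $\lambda$. Realizations can be composed, so for $s=s_i$ we may assume $0<\pa x{\alpha_i}<1$. Then $-1<\pa{sx}{\alpha_i}<0$, and therefore every element of $\Sigma(\nu)$ is strictly closer to $sx$ than $s\nu$ is. Theorem \ref{thm:T} and induction on $|\nu-x|$ show that $\sT$ realizes $s$ at $x$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $x$ lie on the bisector of $\nu$ and $\nu'$ and on no other bisector. Put $\Sigma=\Sigma(x,\nu)$ and $M=\Hom_\Sigma^*(\CO_{\nu'},\CO_\nu)$.
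\begin{itemize}
\item[(i)] $M=0$ unless $\nu'-\nu=n\beta$ with $n\in\BZ_{>0}$ and $\beta\in\Delta^+$.
\item[(ii)] In that case $M$ lies in degree $1$ and is isomorphic to $R/aR$ with $a\ne0$. If $n=1$, then $a$ is not a unit.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\nu'-\nu$ is not an integral multiple of a root, then $x$ lies on no root hyperplane. By Lemma \ref{lem:tr} we may apply $w\in W$ with $w(\nu'-\nu)\notin Q^+$, and Lemma \ref{lem:quot} gives $M=0$. If $\nu'-\nu$ is a negative multiple of a positive root, Lemma \ref{lem:quot} applies directly.

(ii) The $R$-module structure of $M$ is that given by $\End(\CO_\nu)$. So an autoequivalence changes it only by an automorphism of $R$. If $\beta$ is not simple, some $s_i$ lowers its height. Since $\pa x{\alpha_i}\notin\BZ$, we can realize $s_i$ at $x$. Repeating this and translating, we may assume that $\beta=\alpha$ is simple, $\pa x\alpha=0$ and $\nu'=s\nu$.

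Now $\Sigma$ is $s$-stable and contains $\Sigma(\mu)$ for all $\mu\in\Sigma\cup\{\nu'\}$. As at the end of \ref{ss:equiv} we get $\sT(\CD_\Sigma)=\CD_\Sigma$. So $\sT$ acts on $\CD/\CD_\Sigma$, where it sends $\CO_{\nu'}$ to $\CO_\nu$ and fixes $Y=\sF(\sD K_{\nu'})$. In this quotient there is a triangle $\CO_\nu\to Y\to\CO_{\nu'}$. By Lemma \ref{lem:quot},
\[
\Hom_\Sigma^*(Y,\CO_\nu)\cong\Hom^*_\Sigma(Y,\CO_{\nu'})\cong\Hom_\Sigma^*(\CO_{\nu'},\CO_{\nu'})=R.
\]
Applying $\Hom_\Sigma^*(\bullet,\CO_\nu)$ to the triangle, we find that $M$ lies in degrees $0,1$, and obtain an exact sequence $0\to M^0\to R\to R\to M^1\to0$. Since $M$ is torsion, $M^0=0$ and $M^1=R/aR$ with $a\neq0$.

If $n=1$, no weight lies between $\nu$ and $\nu'$. Then $M^1$ is the cokernel of $f_i:(\CO_\nu)_{\nu+\alpha}\to(\CO_\nu)_\nu$. It is nonzero because $\CO_\nu$ maps onto $K_\nu$.
\end{proof}

\subsection{}
We can now prove facts (1) and (2) of the Introduction.

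\begin{theorem}\label{thm:mono}
Let $x,x'$ be generic. Suppose that there are no $\beta\in\Delta^+$ and $m\in\BZ$ with $\pa{x'}\beta<m<\pa x\beta$; this holds for instance if $x'-x$ is dominant. Then $\CA_{x'}\subset\CA_x$.
\end{theorem}
\begin{proof}
Fix $X\in\CA_{x'}$ and a bounded convex neighborhood of the segment $[x',x]$. For all but finitely many $\nu$, we have $X\in\CD_{\Sigma(y,\nu)}$ for every $y$ in this neighborhood, so that $h^*_{y,\nu}(X)=0$. For the remaining $\nu$, the set $\Sigma(y,\nu)$ changes only across finitely many bisectors. After a small perturbation of $x$ and $x'$, no point of the segment lies on two distinct bisectors. It suffices to pass one such bisector, at a point $x_0$, from a nearby generic point $x_+$ on the side of $x'$ to a nearby generic point $x_-$ on the side of $x$. Assume $X\in\CA_{x_+}$.

A sphere with center $x_0$ contains at most two weights. If it contains only $\nu$, then $h^*_{x_-,\nu}=h^*_{x_+,\nu}$. Suppose it contains $\nu$ and $\nu'$, with $\nu'$ the closer to $x_+$. Put $\Sigma=\Sigma(x_0,\nu)$. Then
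\begin{gather*}
\Sigma(x_+,\nu')=\Sigma=\Sigma(x_-,\nu),\\
\Sigma(x_+,\nu)=\Sigma\cup\{\nu'\},\qquad
\Sigma(x_-,\nu')=\Sigma\cup\{\nu\}.
\end{gather*}
By hypothesis $\nu-\nu'$ is not a positive integral multiple of a positive root. So $\Hom_\Sigma^*(\CO_\nu,\CO_{\nu'})=0$ by Lemma \ref{lem:loc}(i). Hence $h^*_{x_-,\nu}(X)=h^*_{x_+,\nu}(X)$, and this vanishes in positive degrees.

Apply Lemma \ref{lem:app} in $\CD/\CD_\Sigma$ with $C=\CO_\nu$. Then $X'$ is an extension of objects $\CO_\nu[j]$ with $j\geqq0$. By Lemma \ref{lem:loc}, $\Hom_\Sigma^k(\CO_{\nu'},X')=0$ for $k\geqq2$. The exact sequence
\[
h^k_{x_+,\nu'}(X)\to h^k_{x_-,\nu'}(X)\to\Hom_\Sigma^{k+1}(\CO_{\nu'},X')
\]
shows that $h^k_{x_-,\nu'}(X)=0$ for $k>0$.
\end{proof}

\begin{lemma}\label{lem:OV}
If $y$ is generic and close to $0$, then $\CO_0\otimes V\in\CA_y$ for every good $V$.
\end{lemma}
\begin{proof}
Given $\mu$, choose $w\in W$ with $w(\mu-y)$ antidominant. Since $\Sigma(y,0)$ is empty, a realization of $w$ at $y$ fixes $\CO_0$, and hence fixes $\CO_0\otimes V$. So we may assume that $\mu-y$ is antidominant. Then no $\kappa\leqq\mu$ is closer to $y$ than $\mu$ is, whence $\Hom^*(\CO_\mu,\CD_{\Sigma(y,\mu)})=0$. Therefore
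\[
h^k_{y,\mu}(\CO_0\otimes V)=H^k(B,O(B)_\ad\otimes V\otimes K_{-\mu}).
\]
As $y$ is small, $-\mu$ is dominant. Apply Corollary \ref{cor:Borel}.
\end{proof}

\begin{theorem}\label{thm:V}
If $x$ is generic, $X\in\CA_x$ and $V$ is good, then $X\otimes V\in\CA_x$.
\end{theorem}
\begin{proof}
Choose $\nu$ such that $X\in\CD_{\Sigma\cup\{\nu\}}$, where $\Sigma=\Sigma(x,\nu)$. We use induction on the cardinality of $\Sigma$. By Lemma \ref{lem:tr} we may assume that $\nu=0$ and that $-x$ is dominant. Then no $\mu\geqq0$ belongs to $\Sigma$, so $\Hom^*(\CD_\Sigma,\CO_0)=0$. Consequently there is a triangle $X_1\to X\to X_2$ with $X_1\in\CD_\Sigma$ and $X_2\in\CD_{\{0\}}$.

For $\mu\in\Sigma$ we have $h^*_{x,\mu}(X_2)=0$, and for $\mu\notin\Sigma$ we have $h^*_{x,\mu}(X_1)=0$. Hence $X_1\in\CA_x$, and $X_1\otimes V\in\CA_x$ by induction. Also $\Hom^k(\CO_0,X_2)=h^k_{x,0}(X)=0$ for $k>0$. By Lemma \ref{lem:app}, $X_2$ is an extension of objects $\CO_0[j]$ with $j\geqq0$. Choose a small $\epsilon>0$ with $\epsilon x$ generic. Since $\epsilon x-x$ is dominant, Lemma \ref{lem:OV} and Theorem \ref{thm:mono} give $\CO_0\otimes V\in\CA_{\epsilon x}\subset\CA_x$. So $X_2\otimes V\in\CA_x$.
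\end{proof}

\section{Main result}
\subsection{}
We first locate $\CN_J$ in $\CD$.

\begin{lemma}\label{lem:res}
$\CN_J$ is an iterated extension of objects $\CO_\nu[j]$ with $j\geqq0$ and $|\nu-\rho_J|\leqq|\rho_J|$. In particular $\CN_J\in\CD$.
\end{lemma}
\begin{proof}
For $X\in D^b(\CE)$ let $t(X)$ be the cohomology of $K\otimes^L_AX$, with its grading by $\Lambda$. Thus $t(\CO_\nu)$ is $R$, in weight $\nu$ and degree zero. By \eqref{eq:dec} and \eqref{eq:N},
\[
t(\CN_J)=\Tor_*^{A_J}(K,K)\otimes O(Z_J),
\]
which lies in degrees $\leqq0$.

The algebra $A_J$ has a dual PBW basis of ordered monomials in generators of weights $\beta\in\Delta_J^+$. These generators satisfy the Levendorskii--Soibelman relations over $\BZ[q,q^{-1}]$ \cite[Section 4]{Ki}. So $A_J$ has a filtration, compatible with weights, whose graded algebra is a quantum affine space on these generators. By the Koszul resolution for the latter, $t(\CN_J)$ has finitely many weights, each a sum $\nu$ of distinct roots in $\Delta_J^+$. Then $\nu-\rho_J$ is a weight of the simple module of highest weight $\rho_J$ for the derived algebra of $\Gl_J$. Hence $|\nu-\rho_J|\leqq|\rho_J|$.

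Now let $X\ne0$ be any object of $D^b(\CE)$ whose cohomology has weights in $Q^+$, with weight spaces finitely generated over $R$. Let $\nu$ be a minimal weight of $H^*(X)$. The bar and cobar complexes give
\[
t(X)_\nu=H^*(X)_\nu=\Hom^*(\CO_\nu,X).
\]
In particular $t(X)\neq0$. Apply Lemma \ref{lem:app} with $C=\CO_\nu$. The object $X''$ has the properties assumed for $X$, and its cohomology has no weight below $\nu$. So $t(X'')_\nu=\Hom^*(\CO_\nu,X'')=0$, while $t(X'')_\mu=t(X)_\mu$ for $\mu\ne\nu$. Starting from $\CN_J$, we remove the weights of $t(\CN_J)$ one at a time, using only shifts $j\geqq0$, and end with the zero object.
\end{proof}

Take $\delta=-\epsilon\rho'$, where $\rho'$ is sufficiently close to $\rho$ and $\epsilon>0$ is sufficiently small. We choose them so that $x_J=\rho_J+\delta$ is generic for every $J$.

\begin{proposition}\label{prop:center}
\begin{itemize}
\item[(i)] $\CN_J\in\CA_{x_J}$.
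\item[(ii)] If $X\in\CA_{x_J}$ is a module whose $B$-module structure extends to $P_J$, then $H^k(B,X)=0$ for $k>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Sigma^\circ$ and $\partial$ be the sets of weights inside and on the sphere with center $\rho_J$ and radius $|\rho_J|$. In the order by distance from $x_J$, the set $\Sigma^\circ$ comes first, then $\partial$, then all other weights. Inside $\partial$, $\mu$ precedes $\nu$ if and only if $(\mu-\nu,\delta)>0$.

(i) By Lemma \ref{lem:cyl} and \eqref{eq:adj} we have $\Hom^*(\CD_{\Sigma^\circ},\CN_J)=0$. So $h^*_{x_J,\mu}(\CN_J)=0$ for $\mu\in\Sigma^\circ$. Let $\mu\notin\Sigma^\circ$. By Lemma \ref{lem:res} it suffices to show $h^k_{x_J,\mu}(\CO_\nu)=0$ for $k>0$ and $\nu\in\Sigma^\circ\cup\partial$. This is clear if $\nu$ precedes $\mu$, and follows from Lemma \ref{lem:quot} if $\nu=\mu$. Otherwise $\mu,\nu\in\partial$ and $(\mu-\nu,\delta)>0$. Then $\mu\not\geqq\nu$, since $\delta$ is antidominant, and Lemma \ref{lem:quot} applies again.

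(ii) Let $\nu\in\Sigma(x_J,0)$, so that $\nu\ne0$ and $\nu\in\Sigma^\circ\cup\partial$. We claim that $|p_J(\nu)-\rho_J|<|\rho_J|$. If not, then $\nu\in\partial\cap\BR\Delta_J$, and
\[
(\nu,\rho)=(\nu,\rho_J)=|\nu|^2/2>0.
\]
Hence $(\nu,\delta)<0$, contradicting the fact that $\nu$ precedes $0$. By Lemma \ref{lem:cyl} we get $\Hom^*(\CD_{\Sigma(x_J,0)},X)=0$. Therefore $H^k(B,X)=h^k_{x_J,0}(X)$, which vanishes for $k>0$.
\end{proof}

\subsection{}\label{ss:proofA}
We prove Theorem \ref{thm:A}. By Proposition \ref{prop:center}(i) and translation, $Y\cong K_\lambda\otimes\CN_J$ belongs to $\CA_{x_J+\lambda}$. The difference $(x_J+\lambda)-x_{J'}=\lambda+\rho_J-\rho_{J'}$ is dominant, so $Y\in\CA_{x_{J'}}$ by Theorem \ref{thm:mono}. By Theorem \ref{thm:V}, $Y\otimes V\in\CA_{x_{J'}}$ for every good $V$. The first condition in \eqref{eq:cond} shows that $Y\otimes V$ is a $P_{J'}$-module. Proposition \ref{prop:center}(ii) now gives \eqref{eq:key}, and with it (i) and (ii).

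By \eqref{eq:N} the cobar complex of $Y\otimes V$ is a bounded complex of finite free $O(Z_J)$-modules. It is exact in positive degrees. Hence its $H^0$ is projective, and the complex stays exact in positive degrees after any base change. Finitely generated projective modules over a Laurent polynomial ring are free \cite{Sw}. The rank of $H^0$ is the Euler characteristic, namely the constant term of
\[
e^\lambda\,{\rm ch}(V)\,\frac{{\rm ch}(A^J)}{{\rm ch}(A)}
=e^\lambda\,{\rm ch}(V)\sum_{w\in W_J}(-1)^{\ell(w)}e^{\rho_J-w\rho_J}.
\]
Taking for $V$ the dual of $V(\mu)$, we obtain (iii) and (iv).

\subsection{}
Finally we prove Theorem \ref{thm:B}(a). Here $Y=\CO_\lambda$.

Suppose that $\pa\lambda\beta\geqq-1$ for all $\beta\in\Delta^+$. Take a generic $y$ which is small and strictly dominant. By Lemma \ref{lem:OV} and translation, $\CO_\lambda\otimes V\in\CA_{\lambda+y}$ for $V$ good. For all $\beta\in\Delta^+$ we have $\pa{\lambda+y}\beta>-1$ and $\pa{x_\emptyset}\beta<0$. So $\CA_{\lambda+y}\subset\CA_{x_\emptyset}$ by Theorem \ref{thm:mono}. Proposition \ref{prop:center}(ii) gives \eqref{eq:key}, and (iii), (iv) follow as in \ref{ss:proofA}.

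Conversely, suppose that $\pa\lambda\beta\leqq-2$ for some $\beta\in\Delta^+$. For $\nu\neq\lambda$ put $e_\Gq(\nu)=e_\Gq(\Hom^*(\CO_\nu,\CO_\lambda))$. By Lemma \ref{lem:quot} we may compute this number in the quotient category of Lemma \ref{lem:loc}. That lemma shows that $e_\Gq(\nu)\leqq0$ for all $\nu$ and $\Gq$, and that $e_\Gq(\lambda+\beta)<0$ for some $\Gq$.

Let $\mu$ be the dominant conjugate of $\lambda+\beta$. Since $|\lambda+\beta|<|\lambda|$, the weight $\lambda$ does not occur in $V(\mu)$. Hence $\Ext_\CC^*(V(\mu),\CO_\lambda)=\Hom^*(\sF V(\mu),\CO_\lambda)$ is a torsion module, and
\[
e_\Gq(\Ext_\CC^*(V(\mu),\CO_\lambda))=\sum_\nu\dim V(\mu)_\nu\;e_\Gq(\nu)<0.
\]
So this module is nonzero in some odd degree, and \eqref{eq:key} fails when $V$ is the dual of $V(\mu)$. This finishes the proof of Theorem \ref{thm:B}.

\end{document}
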